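\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\title{A short proof of quantization for the prescribed $Q$-curvature equation on open domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}

\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}

\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Martinazzi's quantization theorem for the equation $(-\Delta)^m u_k=V_ke^{2mu_k}$ on domains of $\R{2m}$, where $V_k$ is continuous and may change sign. The neck analysis is replaced by one pointwise estimate, obtained by comparing the value of $u_k$ at a point with its value at the nearest peak. We use neither the classification of entire solutions nor a previous concentration-compactness theorem, and we need only one of the two original assumptions on $\Delta u_k$.
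\end{abstract}

\section{Introduction}

Fix an integer $m\ge 1$ and a connected open set $\Omega\subset\R{2m}$. We study functions $u_k\in C^{2m}(\Omega)$ such that
\begin{equation}\label{eq0}
(-\Delta)^m u_k=V_ke^{2mu_k}\quad\text{in }\Omega,
\end{equation}
where the functions $V_k$ are continuous,
\begin{equation}\label{Vk}
V_k\to V_0\quad\text{in }C^0_{\loc}(\Omega),
\end{equation}
and there is a constant $\Lambda$ with
\begin{equation}\label{area}
\int_\Omega e^{2mu_k}dx\le\Lambda.
\end{equation}
In geometric terms, the metrics $e^{2u_k}|dx|^2$ have bounded volume and their $Q$-curvatures $V_k$ converge.

The basic example of loss of compactness comes from the round sphere. The functions $\eta_\ve(x):=\log\frac{2\ve}{\ve^2+|x|^2}$ satisfy
\begin{equation}\label{model}
(-\Delta)^m\eta_\ve=(2m-1)!\,e^{2m\eta_\ve}\rightharpoonup\Lambda_1\delta_0\quad\text{as }\ve\to0,
\end{equation}
where $\Lambda_1:=(2m-1)!\vol(S^{2m})$. One speaks of quantization when curvature can concentrate only in integer multiples of $\Lambda_1$.

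\medskip

For $m=1$ and $V_k\ge0$, Brezis and Merle \cite{BM} showed that blow-up takes place at isolated points, and Li and Shafrir \cite{LS} proved quantization. For $m\ge2$ both statements are false without further assumptions, see Adimurthi-Robert-Struwe \cite{ARS} and Chang-Chen \cite{CC}. They were recovered under integral bounds on $\Delta u_k$ by Robert \cite{rob} for $m=2$, and by Martinazzi \cite[Theorem 1]{mar4} for every $m$ and with no sign condition on $V_0$. We prove Martinazzi's theorem in the following stronger form.

\begin{trm}\label{trm1}
Let $(u_k)$ satisfy \eqref{eq0}, \eqref{Vk} and \eqref{area}, and suppose that for some ball $B\subset\Omega$
\begin{equation}\label{ball}
\sup_k\|\Delta u_k\|_{L^1(B)}<\infty\qquad\text{or}\qquad\sup_k\|\nabla u_k\|_{L^1(B)}<\infty.
\end{equation}
Then a subsequence satisfies one of the following.
\begin{itemize}
\item[(i)] $u_k\to u_0$ in $C^{2m-1}_{\loc}(\Omega)$, where $u_0\in W^{2m,q}_{\loc}(\Omega)$ for all $q<\infty$ and $(-\Delta)^mu_0=V_0e^{2mu_0}$. If $V_0$ is locally H\"older continuous, then $u_0\in C^{2m}(\Omega)$.
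\item[(ii)] There are a locally finite (possibly empty) set $S\subset\Omega$, on which $V_0>0$, and positive integers $L_p$, $p\in S$, such that $u_k\to-\infty$ locally uniformly in $\Omega\setminus S$ and
\begin{equation}\label{quant}
V_ke^{2mu_k}dx\rightharpoonup\sum_{p\in S}L_p\Lambda_1\delta_p
\end{equation}
as measures in $\Omega$. Moreover $\sum_{p\in S}L_p\Lambda_1/V_0(p)\le\Lambda$, so $S$ is finite if $V_0$ is bounded above. For every open set $\Omega'\subset\subset\Omega$ containing $S$,
\begin{equation}\label{quant2}
\int_{\Omega'}V_ke^{2mu_k}dx\to\Lambda_1\sum_{p\in S}L_p.
\end{equation}
\end{itemize}
\end{trm}

In \cite[Theorem 1]{mar4} the first bound in \eqref{ball} is assumed. To obtain quantization, and convergence on all of $\Omega$ in case (i), it is also required there that
\begin{equation}\label{neg}
\sup_k\|\min\{\Delta u_k,0\}\|_{L^1(\Omega)}<\infty.
\end{equation}
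We do not need \eqref{neg}. Two details of the statement in \cite{mar4} rest on implicit assumptions: $S$ is said to be finite, and $u_0$ to be of class $C^{2m}$. The examples in Section \ref{sec3} show that these can fail when $V_0$ is unbounded, respectively merely continuous. This explains the two provisos in Theorem \ref{trm1}. (Boundedness of $V_0$ is assumed in \cite[Theorem 1]{mar3}, from which \cite{mar4} takes the finiteness of $S$.)

\medskip

The integers $L_p$ can be larger than $1$, as shown by X.~Chen \cite{che}. The second theorem of \cite{mar4} excludes this under a global gradient bound. Its first part is contained in Theorem \ref{trm1}, and the rest follows in a few lines.

\begin{trm}\label{trm2}
In case (ii) of Theorem \ref{trm1}, suppose also that $V_k\to V_0$ in $C^1_{\loc}(\Omega)$ and $\sup_k\|\nabla u_k\|_{L^1(\Omega)}<\infty$. Then $L_p=1$ for every $p\in S$.
\end{trm}

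The main difficulty in Theorem \ref{trm1} is to show that no curvature is lost between peaks which converge to the same point. In \cite{LS}, \cite{rob} and \cite{mar4} one combines an inequality of $\sup+\inf$ type with a Harnack inequality on annuli, and then groups the peaks into clusters and argues by induction. Inductions on clusters also appear in recent work on related problems, by Esposito-Lucia \cite{EL} for the $n$-Laplacian and by Malchiodi-Malizia-Martinazzi \cite{MMM} for Palais-Smale sequences. The result closest to ours is due to Hyder \cite{hyd}. For $m\ge2$ and $V_0>0$ he proved quantization away from the zero set of a certain polyharmonic function, and in that case the removal of \eqref{neg} can be deduced from his work. His proof uses the theorem of \cite{mar4}, unless $(V_k)$ is bounded in $C^1_{\loc}$.

We avoid clusters altogether. Write $u_k$ as a logarithmic potential plus a polyharmonic function. Given a point $x$, let $a$ be the nearest peak, $r=e^{-u_k(a)}$ its width, and $d=|x-a|$. In the difference $u_k(x)-u_k(a)$ the potential enters through the kernel $\log\frac{|a-y|}{|x-y|}$. The peak at $a$ contributes almost $-2\log\frac dr$, while the other peaks, wherever they are, give terms which are bounded or negative. The polyharmonic part has gradient $O(\log\frac1r)$, and this costs only a small multiple of $\log\frac dr$. The outcome is the integrable bound
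$$e^{u_k(x)}\le C\,r^{1/2}d^{-3/2}$$
in a full neighbourhood of each blow-up point (Proposition \ref{decay}). It gives both the quantization and the alternative between (i) and (ii). We also dispense with the concentration-compactness theorem of \cite{mar3}, the classification results of \cite{mar1}, \cite{mar2} and the estimates on higher derivatives used in \cite{mar4}.

The direct proof of this bound is our contribution, and the other ingredients are adapted from earlier work. The treatment of the polyharmonic part follows \cite{ARS}, \cite{mar3} and \cite{hyd}, and the observation that its size is controlled by the height of any peak is in \cite[Section 3]{hyd}. The peaks are selected as in Druet-Robert \cite{DR}. The use of a Green representation to turn the mass of a peak into decay goes back to \cite{rob}. Pohozaev identities for the integral form of \eqref{eq0} appear in Xu \cite{xu} and in \cite{hyd}, where they also serve to exclude multiple peaks. We derive them by symmetrization, in the manner of Ohtsuka-Suzuki \cite{OS}.

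\medskip

Theorems \ref{trm1} and \ref{trm2} are proved in Sections \ref{sec1} and \ref{sec2}, and Section \ref{sec3} contains examples and remarks. Constants denoted by $C$ do not depend on $k$, and estimates are meant for $k$ large. Subsequences are not relabelled.

\section{Proof of Theorem \ref{trm1}}\label{sec1}

Set $n:=2m$ and $f_k:=V_ke^{nu_k}$. We use only the following linear facts, all classical (see e.g. \cite{mar1}).
\begin{itemize}
\item $(-\Delta)^m\log\frac1{|x|}=\frac{\Lambda_1}{2}\delta_0$ in $\R n$. This also follows from \eqref{model}.
\item A solution of $\Delta^mh=0$ is real analytic, and its derivatives on compact subsets are controlled by its $L^1$-norm. Its mean over $B_t(x)$ is a polynomial in $t$ of degree at most $2m-2$ (Pizzetti's formula).
\item If $(w_k)$ is bounded in $L^1_{\loc}$ and $(\Delta^mw_k)$ is bounded in $L^\infty_{\loc}$, then $(w_k)$ is bounded in $W^{n,q}_{\loc}$ for all $q<\infty$. If $\Delta^mw$ is locally H\"older continuous, then $w\in C^n$.
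\end{itemize}

After shrinking $B$, fix connected open sets with $B\subset\Omega_0\subset\subset\Omega_1\subset\subset\Omega$. We prove the theorem in $\Omega_0$, and let $\Omega_0$ exhaust $\Omega$ at the end. In $\Omega_1$ write
\begin{equation}\label{split}
u_k=v_k+h_k,\qquad v_k(x):=\frac2{\Lambda_1}\int_{\Omega_1}\log\frac1{|x-y|}\,f_k(y)dy,
\end{equation}
so that $\Delta^mh_k=0$. By \eqref{Vk} and \eqref{area} we have $\|f_k\|_{L^1(\Omega_1)}\le C$. Fubini's theorem then shows that $v_k$, $\nabla v_k$ and $\Delta v_k$ are bounded in $L^1(\Omega_1)$ (for $m=1$ simply $\Delta v_k=-f_k$). Since $h_k^+\le e^{nu_k}+|v_k|$, also $h_k^+$ is bounded in $L^1(\Omega_1)$.

\begin{prop}\label{poly}
Up to a subsequence, either $(h_k)$ is bounded in $C^\ell(\overline\Omega_0)$ for every $\ell$, or $h_k\to-\infty$ uniformly in $\Omega_0$. In both cases
\begin{equation}\label{gradh}
\sup_{\Omega_0}|\nabla h_k|\le C\Big(1+\inf_{\Omega_0}|h_k|\Big).
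\end{equation}
\end{prop}

\begin{proof}
Consider concentric balls $B_s(x)\subset B_R(x)\subset\subset\Omega_1$. The function $P(t):=\int_{B_t(x)}h_k\,dy$ is a polynomial of degree at most $4m-2$ on $[0,R]$. Hence $|P(R)|\le C\max_{[0,s]}|P|$ with $C=C(m,R/s)$, and
$$\int_{B_R(x)}|h_k|dy=2\int_{B_R(x)}h_k^+dy-P(R)\le C+C\int_{B_s(x)}|h_k|dy.$$
Set $\beta_k:=1+\|h_k\|_{L^1(B)}$. Applying this inequality along chains of balls starting from $B$, we find that $h_k/\beta_k$ is bounded in $L^1_{\loc}(\Omega_1)$, and therefore in $C^\ell_{\loc}(\Omega_1)$ for every $\ell$. If $(\beta_k)$ is bounded we are done.

Otherwise, up to a subsequence, $\beta_k\to\infty$ and $h_k/\beta_k\to\varphi$ in $C^2_{\loc}(\Omega_1)$, where $\Delta^m\varphi=0$, $\varphi\le0$ and $\|\varphi\|_{L^1(B)}=1$. By \eqref{ball}, either $\Delta h_k$ or $\nabla h_k$ is bounded in $L^1(B)$. In both cases $\Delta\varphi=0$ in $B$, hence in $\Omega_1$ by analyticity. The strong maximum principle gives $\varphi<0$. Thus $h_k\le-\beta_k/C$ and $|\nabla h_k|\le C\beta_k$ in $\Omega_0$.
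\end{proof}

We call \emph{peak} a sequence of points $x_k\in\Omega_0$, converging to some $x_0\in\overline\Omega_0$, with the following property. Setting $r_k:=e^{-u_k(x_k)}$, for every $R>0$ and for $k$ large depending on $R$,
\begin{equation}\label{peak}
B_{Rr_k}(x_k)\subset\Omega_0\qquad\text{and}\qquad e^{u_k}\le\frac2{r_k}\quad\text{in }B_{Rr_k}(x_k).
\end{equation}
In particular $r_k\to0$.

\begin{prop}\label{mass}
Let $x_k\to x_0$ be a peak. Then
\begin{equation}\label{gradlog}
\sup_{\Omega_0}|\nabla h_k|\le C\log\frac1{r_k}.
\end{equation}
Moreover $V_0(x_0)>0$ and, up to a subsequence,
\begin{equation}\label{energy}
\lim_{R\to\infty}\lim_{k\to\infty}\int_{B_{Rr_k}(x_k)}f_k\,dx=\Lambda_1.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} We have $|f_k|\le Cr_k^{-n}$ in $B_{r_k}(x_k)$, and $\big|\log|x_k-y|\big|\le\log\frac1{r_k}$ for $y$ in the rest of $\Omega_1$. Hence $|v_k(x_k)|\le C\log\frac1{r_k}$. Since $u_k(x_k)=\log\frac1{r_k}$, the same bound holds for $|h_k(x_k)|$, and \eqref{gradlog} follows from \eqref{gradh}.

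\medskip

\noindent\emph{Step 2.} Set $z_k(x):=u_k(x_k+r_kx)+\log r_k$, so that $z_k(0)=0$. By \eqref{split} and \eqref{gradlog}, locally uniformly for $x\in\R n$,
$$\nabla z_k(x)=-\frac2{\Lambda_1}\int_{(\Omega_1-x_k)/r_k}\frac{x-y}{|x-y|^2}\,V_k(x_k+r_ky)e^{nz_k(y)}dy+O\Big(r_k\log\frac1{r_k}\Big).$$
The region $|y-x|>R$ contributes at most $C/R$ to the integral, by \eqref{area}. On any fixed ball $e^{z_k}\le2$ for $k$ large, by \eqref{peak}. Therefore $\nabla z_k$ is locally uniformly bounded, and up to a subsequence $z_k\to z$ locally uniformly. The function $w:=e^{nz}$ is bounded and $0<M:=\int_{\R n}w\,dx\le\Lambda$. The same two bounds let us pass to the limit in the integral, locally uniformly in $x$. We obtain $z\in C^1(\R n)$ and
$$\nabla z(x)=-\frac{2V_0(x_0)}{\Lambda_1}\int_{\R n}\frac{x-y}{|x-y|^2}\,w(y)dy.$$

\medskip

\noindent\emph{Step 3.} For a vector field $X\in C^1_c(\R n,\R n)$ define the bounded kernel
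$$K_X(x,y):=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
Integrating by parts and then symmetrizing in $x$ and $y$, we get
\begin{equation}\label{poho}
\frac1n\int w\diver X\,dx=-\int w\,X\cdot\nabla z\,dx=\frac{V_0(x_0)}{\Lambda_1}\iint K_X(x,y)w(x)w(y)\,dxdy.
\end{equation}
Take $X(x)=\chi(x/R)x$, where $\chi\in C^\infty_c(\R n)$ equals $1$ near $0$. These fields are Lipschitz uniformly in $R$, and $\diver X\to n$, $K_X\to1$ pointwise as $R\to\infty$. By dominated convergence $M=V_0(x_0)M^2/\Lambda_1$. Hence $V_0(x_0)M=\Lambda_1$, which gives both $V_0(x_0)>0$ and \eqref{energy}.
\end{proof}

\begin{prop}\label{exh}
Up to a subsequence there are $L\ge0$ peaks $x_{i,k}\to x^{(i)}$, $1\le i\le L$, each satisfying \eqref{energy} with $r_{i,k}:=e^{-u_k(x_{i,k})}$, such that
\begin{itemize}
\item[(a)] $|x_{i,k}-x_{j,k}|/r_{i,k}\to\infty$ whenever $i\ne j$;
\item[(b)] $d_ke^{u_k}\le C$ in $\Omega_0$, where $d_k(x):=\dist\big(x,\de\Omega_0\cup\{x_{1,k},\ldots,x_{L,k}\}\big)$.
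\end{itemize}
\end{prop}

\begin{proof}
Start with $L=0$, and suppose that $L$ peaks satisfying \eqref{energy} and (a) have been found. If (b) fails, let $x_k$ maximize $d_ke^{u_k}$ in $\overline\Omega_0$ and set $r_k:=e^{-u_k(x_k)}$. Up to a subsequence, $(x_k)$ converges and $d_k(x_k)/r_k\to\infty$. The ball with center $x_k$ and radius $d_k(x_k)/2$ lies in $\Omega_0$, and on it $d_k\ge d_k(x_k)/2$, whence $e^{u_k}\le2/r_k$. So $(x_k)$ is a peak, and Proposition \ref{mass} applies to it.

Clearly $|x_k-x_{i,k}|/r_k\to\infty$. Also $|x_k-x_{i,k}|/r_{i,k}\to\infty$, since $|x_k-x_{i,k}|<Rr_{i,k}$ along a subsequence would give $d_k(x_k)e^{u_k(x_k)}\le2R$ by \eqref{peak}. We can therefore add $(x_k)$ to the family.

By (a), for each $R$ the balls $B_{Rr_{i,k}}(x_{i,k})$ are disjoint when $k$ is large. Then \eqref{energy} gives $L\Lambda_1\le\sup_k\|f_k\|_{L^1(\Omega_1)}$, so the process ends.
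\end{proof}

Let $S_0$ be the set of those limits $x^{(i)}$ which lie in $\Omega_0$, and for $p\in S_0$ let $I_p:=\{i:x^{(i)}=p\}$. The next estimate takes the place of the neck analysis.

\begin{prop}\label{decay}
For every $p\in S_0$ there is $\delta>0$ such that, for $k$ large, $f_k\ge0$ in $B_\delta(p)$ and
\begin{equation}\label{pointwise}
e^{u_k(x)}\le C\max_{i\in I_p}\frac{r_{i,k}^{1/2}}{|x-x_{i,k}|^{3/2}}\qquad\text{for }x\in B_\delta(p).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{gradlog} and \eqref{energy} there are constants $C_0$ and $R\ge1$ such that, for all $i\in I_p$ and $k$ large,
\begin{equation}\label{C0R}
\sup_{\Omega_0}|\nabla h_k|\le C_0\log\frac1{r_{i,k}},\qquad\int_{B_{Rr_{i,k}}(x_{i,k})}f_k\,dy\ge\frac78\Lambda_1.
\end{equation}
Choose $\delta\le1/(8C_0)$ so small that $\overline B_{4\delta}(p)$ lies in $\Omega_0\cap\{V_0>0\}$ and contains no $x^{(j)}$ different from $p$. For $k$ large, $f_k\ge0$ in $B_{4\delta}(p)$, and the point $x_{j,k}$ lies in $B_\delta(p)$ if $j\in I_p$ and outside $B_{4\delta}(p)$ otherwise.

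Fix $x\in B_\delta(p)$. Then $d:=d_k(x)=|x-x_{i,k}|<2\delta$ for some $i\in I_p$. Write $a:=x_{i,k}$ and $r:=r_{i,k}$. If $d\le2Rr$, then \eqref{pointwise} follows from Proposition \ref{exh}(b). So we assume $d>2Rr$.

\medskip

\noindent\emph{Step 1.} Since $C_0d\le\frac14$ and $d\log\frac1d\le1$, we get from \eqref{C0R}
\begin{equation}\label{hdiff}
h_k(x)-h_k(a)\le C_0d\log\frac1r=C_0d\log\frac dr+C_0d\log\frac1d\le\frac14\log\frac dr+C_0.
\end{equation}

\medskip

\noindent\emph{Step 2.} We split the integral in
$$v_k(x)-v_k(a)=\frac2{\Lambda_1}\int_{\Omega_1}\log\frac{|a-y|}{|x-y|}\,f_k(y)dy$$
into three parts.
\begin{itemize}
\item In $B_{d/2}(a)$ the logarithm is negative and $f_k\ge0$, so we may discard everything outside $B_{Rr}(a)$. In $B_{Rr}(a)$ the logarithm is at most $\log\frac{2Rr}d<0$. By \eqref{C0R} this part is at most $\frac74\log\frac{2Rr}d$.
\item In $B_{d/2}(x)$ we have $d_k\ge d/2$, hence $|f_k|\le Cd^{-n}$ by Proposition \ref{exh}(b). This part is at most
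$$Cd^{-n}\int_{B_{d/2}(x)}\log\frac{3d}{2|x-y|}\,dy\le C.$$
\item Outside these two balls $\frac13\le\frac{|a-y|}{|x-y|}\le3$, so this part is at most $C\|f_k\|_{L^1(\Omega_1)}\le C$.
\end{itemize}
Thus $v_k(x)-v_k(a)\le-\frac74\log\frac dr+C$. Adding \eqref{hdiff} and recalling that $u_k(a)=\log\frac1r$, we arrive at
$$u_k(x)\le\log\frac1r-\frac32\log\frac dr+C,$$
which proves \eqref{pointwise}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{trm1}.} By Proposition \ref{exh}(b), $(f_k)$ is locally uniformly bounded in $\Omega_0\setminus S_0$. Hence $(v_k)$ is bounded in $W^{n,q}_{\loc}(\Omega_0\setminus S_0)$ for all $q<\infty$. We distinguish the two cases of Proposition \ref{poly}.

Suppose that $(h_k)$ is bounded. Then $(u_k)$ is locally uniformly bounded in $\Omega_0\setminus S_0$. But \eqref{pointwise} shows that $u_k\to-\infty$ in a punctured neighbourhood of each point of $S_0$. Therefore $S_0=\emptyset$, the sequence $(u_k)$ is bounded in $W^{n,q}_{\loc}(\Omega_0)$, and a subsequence satisfies (i) in $\Omega_0$.

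Suppose instead that $h_k\to-\infty$. Then $u_k\to-\infty$ locally uniformly in $\Omega_0\setminus S_0$. For $p\in S_0$ and $T>0$, estimate \eqref{pointwise} gives
$$\int_{B_\delta(p)\setminus\bigcup_{i\in I_p}B_{Tr_{i,k}}(x_{i,k})}|f_k|\,dx\le C\sum_{i\in I_p}\int_{|y|>Tr_{i,k}}\frac{r_{i,k}^m}{|y|^{3m}}\,dy\le\frac C{T^m},$$
with $C$ independent of $T$. The balls removed are disjoint for $k$ large. Letting $k\to\infty$ and then $T\to\infty$, and using \eqref{energy}, we conclude that
\begin{equation}\label{local}
\int_{B_\delta(p)}f_k\,dx\to L_p\Lambda_1,\qquad L_p:=\#I_p.
\end{equation}
Since $f_k\ge0$ in $B_\delta(p)$ and $f_k\to0$ locally uniformly in $\Omega_0\setminus S_0$, this proves \eqref{quant} in $\Omega_0$. Dividing by $V_k$ near each $p$ and using \eqref{area}, we also get $\sum_{p\in S_0}L_p\Lambda_1/V_0(p)\le\Lambda$.

Finally, apply this to an increasing sequence of sets $\Omega_0$ exhausting $\Omega$, and take a diagonal subsequence. The same case occurs in all of these sets, because (i) and (ii) cannot both hold in $B$. In case (ii) the points $p$ and the integers $L_p$ are determined by the limit measure, so they do not depend on $\Omega_0$. Formula \eqref{quant2} follows from \eqref{local} and the locally uniform convergence $f_k\to0$ in $\Omega\setminus S$.
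\hfill$\square$

\section{Proof of Theorem \ref{trm2}}\label{sec2}

We repeat the computation \eqref{poho} without rescaling. Fix $p\in S$ and a ball $U\subset\subset\Omega$ centered at $p$ with $\overline U\cap S=\{p\}$. Write $u_k=v_k+h_k$ as in \eqref{split}, with $U$ in place of $\Omega_1$. Now $\nabla h_k=\nabla u_k-\nabla v_k$ is polyharmonic and bounded in $L^1(U)$, hence locally uniformly bounded in $U$.

Take $X\in C^1_c(U,\R n)$ with $X(x)=x-p$ near $p$. Since
$$\nabla f_k=nf_k\nabla v_k+(\nabla V_k+nV_k\nabla h_k)e^{nu_k},$$
integration by parts and symmetrization give
$$\frac1n\int_Uf_k\diver X\,dx=\frac1{\Lambda_1}\int_U\int_UK_X(x,y)f_k(x)f_k(y)\,dxdy+O\bigg(\int_U|x-p|e^{nu_k}dx\bigg).$$
Outside any neighbourhood of $p$ we have $e^{nu_k}\to0$ uniformly in $U$, so the last term tends to $0$ by \eqref{area}. Moreover $\diver X=n$ near $p$, while $K_X$ is bounded and equals $1$ near $(p,p)$. In the limit we obtain $L_p\Lambda_1=(L_p\Lambda_1)^2/\Lambda_1$, that is $L_p=1$.
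\hfill$\square$

\section{Examples and final remarks}\label{sec3}

Nothing in this section is used in the proofs above.

\medskip

\noindent\emph{1) The set $S$ can be infinite when $V_0$ is unbounded.} Let $p_j:=(4^j,0,\ldots,0)$ and, for numbers $\ve_k\to0^+$ to be chosen,
$$u_k:=\log(2\ve_k)-\sum_{j=1}^k\log q_{j,k},\qquad q_{j,k}(x):=\frac{\ve_k^2+|x-p_j|^2}{|p_j|^2}.$$
By \eqref{model}, $u_k$ solves \eqref{eq0} with
$$V_k=(2m-1)!\sum_{j=1}^k|p_j|^{-4m}\prod_{i\le k,\,i\ne j}q_{i,k}^{2m}.$$
These functions converge in $C^1_{\loc}(\R{2m})$, because $q_{i,k}=1+O(4^{-i})$ in $C^1_{\loc}$, uniformly in $k$. If we fix $k$ and let $\ve_k\to0$, then $u_k(p_j)\to\infty$ for $j\le k$ and
$$\int_{\R{2m}}e^{2mu_k}dx\to\vol(S^{2m})\sum_{j=1}^k\bigg(4^j\prod_{i\le k,\,i\ne j}|1-4^{j-i}|^{-1}\bigg)^{4m}.$$
The product is at most $C4^{-j(j-1)/2}$, so the sum is bounded independently of $k$. Hence, if $\ve_k\to0$ fast enough, \eqref{area} holds and $u_k(p_j)\to\infty$ for every $j$.

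Now restrict $u_k$ to $\Omega:=\{(t,x')\in\mathbb{R}\times\R{2m-1}:t>0,\ |x'|<e^{-t}\}$, which contains all the $p_j$. We have $|\nabla^\ell u_k|\le C\sum_j|x-p_j|^{-\ell}$ for $\ell=1,2$, and this sum is integrable on $\Omega$ when $\ell<2m$. So $\nabla u_k$ is bounded in $L^1(\Omega)$, both bounds in \eqref{ball} hold on a ball away from the $p_j$, and for $m\ge2$ even \eqref{neg} holds. For $m=1$, instead, \eqref{neg} bounds $\int_\Omega V_k^+e^{2u_k}dx$, and then $S$ is finite by \eqref{quant}.

\medskip

\noindent\emph{2) The limit $u_0$ need not be of class $C^{2m}$ when $V_0$ is only continuous.} Let $H$ be a nonzero homogeneous harmonic polynomial of degree $2m$, and set $u_0(x):=H(x)\log\log\frac1{|x|}$ for $|x|<\frac12$. Then $\Delta^mu_0=O(1/\log\frac1{|x|})$ is continuous, but $\nabla^{2m}u_0$ is unbounded near $0$. The mollifications $u_k$ of $u_0$, with $V_k:=e^{-2mu_k}(-\Delta)^mu_k$, satisfy \eqref{eq0}, \eqref{Vk}, \eqref{area}, \eqref{ball} and \eqref{neg} in $B_{1/4}(0)$, and they converge to $u_0$.

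\medskip

\noindent\emph{3) The questions at the end of \cite{mar4}.} The first question there asks whether a bound on a single ball is enough for quantization. By Theorem \ref{trm1} it is enough for \eqref{quant}, whatever the sign of $V_0$. We make no claim that it gives $L_p=1$. The second question asks whether concentration points can be present in case (i), and Theorem \ref{trm1} shows that they cannot. The third question, on upper bounds for entire solutions, is not addressed here.

\end{document}
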